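\documentclass[a4paper]{amsart}
\usepackage{mathtools,amssymb,hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\GC}{\operatorname{Gr}(2,\CC^5)}
\newcommand{\tH}{\widetilde{H}}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\spn}{span}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[The Grassmannian of planes in $\CC^5$ and the M\"obius band]
{Toric topology of the Grassmannian of planes in $\CC^5$ and the M\"obius band}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
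We give a short, elementary computation of the integral homology of $\GC$
modulo a maximal compact torus. Viewed as a space of pentagons in $\RR^3$,
this quotient splits into a closed disc, the product of an open M\"obius band
with $\RR^4$, and an open $8$-cell. The homology can be read off from these
three pieces.
\end{abstract}
\maketitle

\section{Introduction}
Let $\GC$ be the Grassmannian of two-dimensional subspaces of $\CC^5$. The
compact torus
\[
T=\{(s_1,\ldots,s_5)\in(\Sph^1)^5 \mid s_1\cdots s_5=1\}
\]
rescales the coordinates of $\CC^5$ and thereby acts on $\GC$. The aim of this
note is a simple proof of the following theorem of S\"u\ss\
\cite[Thm.~1.1]{suss}, obtained independently by Buchstaber and Terzi\'c
\cite{bt}.

\begin{theorem}
\label{thm:main}
With integer coefficients,
\[
H_i(\GC/T)\cong
\begin{cases}
\ZZ & i=0,8,\\
\ZZ/2\ZZ & i=5,\\
0 & \text{otherwise}.
\end{cases}
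\]
\end{theorem}

\begin{remark}
The proof in \cite{suss} rests on the variation of GIT quotients and the
birational geometry of the quintic del Pezzo surface. The one in \cite{bt} uses
the stratification by Pl\"ucker coordinates and its parameter spaces, and
Ivanovi\'c and Terzi\'c \cite{it} recover the mod $2$ homology by means of
moduli of pointed rational curves. Recently, Ghaed Sharaf \cite{gs} shortened
the calculation with a homotopy model built from the del Pezzo surface and its
five conic bundles. The comparison of this model with the orbit space still
requires the chamber decomposition of the moment polytope. Both \cite{bt} and
\cite{gs} also determine the homotopy type, which we do not discuss.
\end{remark}

\begin{remark}
Our starting point, the identification of $\GC/T$ with a space of pentagons,
is due to Hausmann and Knutson \cite[\S3]{hk}. That space is Kendall's shape
space of five points in $\RR^3$. Kendall, Barden, Carne and Le \cite{kbcl}
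computed the homology of all shape spaces from the chain complex of an explicit
cell decomposition (see also \cite[\S1]{schuetz}), so \cite{hk} and \cite{kbcl}
together give another route to Theorem~\ref{thm:main}. The suspension of the
same space occurs in Goodwillie's calculation \cite{goodwillie} of the homology
of $\SU(2)^n$ modulo conjugation. We use neither calculation. We have not seen
the decomposition below elsewhere, but have not been able to compare it with
the full texts of \cite{kbcl} and \cite{goodwillie}.
\end{remark}

In Section~\ref{sec:pentagons} we reprove the result of Hausmann and Knutson.
In Section~\ref{sec:homology} we sort the pentagons by the dimension of the
span of their first two edges, and deduce Theorem~\ref{thm:main}. The
simplification comes from keeping the locus where this span is a line in one
piece. It is a M\"obius band times $\RR^4$, and this accounts for the torsion.
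Every connecting homomorphism in the proof has zero target, so there is no
mapping degree or boundary matrix to compute. Besides linear algebra, we need
only the long exact homology sequence, the suspension isomorphism and the
homology of spheres and of $\RP^2$.

\section{The Hopf map and pentagons in $\RR^3$}
\label{sec:pentagons}
We will repeatedly use that a proper continuous bijection between locally
compact Hausdorff spaces is a homeomorphism.

Write $\RR^3=\RR\times\CC$ and identify $(t,w)\in\RR^3$ with the traceless
Hermitian matrix
$\left(\begin{smallmatrix} t&w\\ \bar w&-t\end{smallmatrix}\right)$.
Conjugation of matrices then gives the standard surjection $\U(2)\to\SO(3)$.
The \emph{Hopf map} is
\[
h\colon\CC^2\to\RR^3,\qquad h(p,q)=(|p|^2-|q|^2,\;2p\bar q).
\]
For a column vector $z\in\CC^2$, direct calculation gives
\begin{equation}
\label{eq:hopf}
|h(z)|=|z|^2 \qquad\text{and}\qquad 2zz^*=|h(z)|\,I+h(z).
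\end{equation}

\begin{lemma}
\label{lem:hopf}
The map $h$ is $\U(2)$-equivariant and induces a homeomorphism
$\CC^2/\Sph^1\cong\RR^3$, where $\Sph^1$ acts by scalars.
\end{lemma}
\begin{proof}
Equivariance and properness follow from \eqref{eq:hopf}. For $x\in\RR^3$ the
Hermitian matrix $|x|I+x$ has eigenvalues $0$ and $2|x|$. It therefore equals
$2zz^*$ for a vector $z$ which is unique up to $\Sph^1$. By \eqref{eq:hopf},
these $z$ are exactly the solutions of $h(z)=x$.
\end{proof}

Let $X$ be the space of non-zero quadruples of vectors in $\RR^3$ up to
simultaneous rotation and positive scaling,
\[
X=\big((\RR^3)^4\setminus\{0\}\big)\big/\big(\SO(3)\times\RR_{>0}\big)
 =\Sph^{11}/\SO(3).
\]
It is compact and Hausdorff. We denote its points by $[x_1,x_2,x_3,x_4]$.

\begin{proposition}[{Hausmann--Knutson \cite[\S3]{hk}}]
\label{prop:pentagons}
There is a homeomorphism $\GC/T\cong X$.
\end{proposition}
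\begin{proof}
Every plane in $\CC^5$ is the row space of a $2\times5$ matrix with orthonormal
rows, which is unique up to left multiplication by $\U(2)$. Describing such a
matrix by its columns, we have $\GC=W/\U(2)$ with
\[
W=\Big\{(z_1,\ldots,z_5)\in(\CC^2)^5 \;\Big|\; \sum_k z_kz_k^*=I\Big\}.
\]
Scalars act trivially on $\GC$, so $T$ has the same orbits as the full torus
$(\Sph^1)^5$. The latter multiplies each column by its own unit scalar.

Put $x_k=h(z_k)$. By \eqref{eq:hopf}, the scalar and traceless parts of the
equation defining $W$ are
\[
\sum_{k=1}^5|x_k|=2 \qquad\text{and}\qquad \sum_{k=1}^5x_k=0 .
\]
Hence Lemma~\ref{lem:hopf} identifies $W/(\Sph^1)^5$ equivariantly with the
space $\Pi\subset(\RR^3)^5$ of closed pentagons of perimeter $2$, and
$\GC/T\cong\Pi/\SO(3)$. Finally, every non-zero quadruple has exactly one
positive multiple which the fifth edge $-(x_1+\cdots+x_4)$ completes to an
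element of $\Pi$. Forgetting the fifth edge thus gives a continuous bijection
$\Pi/\SO(3)\to X$ of compact Hausdorff spaces.
\end{proof}

\section{The homology groups of the orbit space}
\label{sec:homology}
We filter $X$ by the closed subspaces
\[
V_r=\{[x_1,x_2,x_3,x_4]\in X \mid \dim\spn(x_1,x_2)\le r\},
\qquad V_0\subset V_1\subset V_2=X.
\]
The argument has three steps.
\begin{enumerate}
\item The space $V_0$ is contractible (Lemma~\ref{lem:V0}).
\item The difference $V_1\setminus V_0$ is a M\"obius band times $\RR^4$
  (Lemma~\ref{lem:V1}).
\item The difference $V_2\setminus V_1$ is a single $8$-cell
  (Lemma~\ref{lem:V2}).
\end{enumerate}
As usual, a pair $(B,A)$ is called \emph{good} if $A$ is non-empty, closed and
a strong deformation retract of a neighbourhood in $B$.

\begin{lemma}
\label{lem:V0}
The space $V_0$ is contractible and the pair $(V_1,V_0)$ is good.
\end{lemma}
\begin{proof}
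Send $[0,0,x_3,x_4]$ to the Gram matrix of $x_3,x_4$, scaled to have trace $1$.
This maps $V_0$ continuously onto the convex set of positive semidefinite real
symmetric $2\times2$ matrices of trace $1$, which is a closed disc. Two pairs
with the same Gram matrix differ by an orthogonal transformation. We may take
it to be a rotation, since each pair is fixed by the reflection in a plane
containing it. So the map is also injective, and hence a homeomorphism.

The homotopy $[tx_1,tx_2,x_3,x_4]$, with $t$ going from $1$ to $0$, is a strong
deformation retraction of the open set $\{(x_3,x_4)\ne0\}\subset V_1$ onto
$V_0$.
\end{proof}

Let $M=(\Sph^1\times\RR)/\{\pm1\}$ be the open M\"obius band, where $-1$ acts
by $(u,r)\mapsto(-u,-r)$. The map $(u,r)\mapsto[\re u:\im u:r]$ identifies $M$
with the complement of a point in $\RP^2$.

\begin{lemma}
\label{lem:V1}
There is a homeomorphism $V_1\setminus V_0\cong M\times\RR^4$.
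\end{lemma}
\begin{proof}
At a point of $V_1\setminus V_0$ the vectors $x_1,x_2$ span a line. Rotating
this line to the axis $\RR\times\{0\}\subset\RR\times\CC$ and rescaling, we
obtain a representative
\[
x_1=(a,0),\quad x_2=(b,0),\quad x_3=(c,p),\quad x_4=(d,q)
\qquad\text{with } a^2+b^2=1.
\]
Put $u=a+ib$ and $v=c+id$. Then the representatives of this form make up the
space $N=\Sph^1\times\CC\times\CC^2$ with coordinates $(u,v,p,q)$. Two of them
define the same point of $X$ if and only if they differ by an element of the
group $K\subset\SO(3)$ of rotations mapping the axis to itself. So we have a
continuous bijection $N/K\to V_1\setminus V_0$. It is proper, because the
continuous function $(|x_3|^2+|x_4|^2)/(|x_1|^2+|x_2|^2)$ on the target pulls
back to the proper function $|v|^2+|p|^2+|q|^2$ on $N$. Hence it is a
homeomorphism.

The group $K$ is generated by the normal subgroup $\Sph^1$ of rotations
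$(t,w)\mapsto(t,\lambda w)$ and the half-turn $(t,w)\mapsto(-t,\bar w)$. They
act on $N$ by
\[
(u,v,p,q)\mapsto(u,v,\lambda p,\lambda q)
\qquad\text{and}\qquad
(u,v,p,q)\mapsto(-u,-v,\bar p,\bar q),
\]
respectively. By Lemma~\ref{lem:hopf} and since $|u|=1$, the functions
\[
u,\qquad r=\im(p\bar q),\qquad
y=\big(uv,\;\re(p\bar q),\;|p|^2-|q|^2\big)\in\CC\times\RR^2=\RR^4
\]
identify $N/\Sph^1$ with $\Sph^1\times\RR\times\RR^4$. In these coordinates the
half-turn is $(u,r,y)\mapsto(-u,-r,y)$. Therefore $N/K\cong M\times\RR^4$.
\end{proof}

\begin{lemma}
\label{lem:V2}
The space $V_2$ is obtained from $V_1$ by attaching one $8$-cell. In
particular, $(V_2,V_1)$ is good and $V_2/V_1\cong\Sph^8$.
\end{lemma}
\begin{proof}
Let $D\subset\Sph^{11}$ be the set of quadruples with
\[
x_1=(a,0,0),\qquad x_2=(b,c,0),\qquad a,c\ge0,
\]
in real coordinates. This is the intersection of the unit sphere in $\RR^9$
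with two coordinate halfspaces. So it is a closed $8$-disc with boundary
$\partial D=\{ac=0\}$, and the projection $D\to X$ sends $\partial D$ into
$V_1$. If $x_1,x_2$ are linearly independent, then by the Gram--Schmidt process
exactly one rotation brings them into the above form with $a,c>0$. Thus
$D\setminus\partial D$ maps bijectively onto $V_2\setminus V_1$. The resulting
map $V_1\cup_{\partial D}D\to V_2$ is a continuous bijection from a compact
space to a Hausdorff space, and hence a homeomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:pentagons} it suffices to compute the homology of
$X=V_2$. Every good pair $(B,A)$ has a long exact sequence
\cite[Thm.~2.13]{hatcher}
\begin{equation}
\label{eq:les}
\cdots\to\tH_i(A)\to\tH_i(B)\to\tH_i(B/A)\to\tH_{i-1}(A)\to\cdots.
\end{equation}
As $V_1$ is compact Hausdorff, $V_1/V_0$ is the one-point compactification of
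$V_1\setminus V_0$. The one-point compactification of a product is the smash
product of those of the factors, so Lemma~\ref{lem:V1} gives
$V_1/V_0\cong\RP^2\wedge\Sph^4$. By Lemma~\ref{lem:V0}, the sequence
\eqref{eq:les} for $(V_1,V_0)$ now yields
\[
\tH_i(V_1)\cong\tH_i(\RP^2\wedge\Sph^4)\cong\tH_{i-4}(\RP^2)\cong
\begin{cases}
\ZZ/2\ZZ & i=5,\\
0 & \text{otherwise}.
\end{cases}
\]
Next apply \eqref{eq:les} to $(V_2,V_1)$, where $V_2/V_1\cong\Sph^8$ by
Lemma~\ref{lem:V2}. Since $\tH_8(V_1)=\tH_7(V_1)=0$, we obtain
$\tH_8(V_2)\cong\ZZ$ and $\tH_i(V_2)\cong\tH_i(V_1)$ for all $i\ne8$. These are
the groups claimed.
\end{proof}

\begin{thebibliography}{KBCL99}

\bibitem[BT19]{bt}
V.~M. Buchstaber and S.~Terzi\'c,
\emph{Toric topology of the complex Grassmann manifolds},
Mosc. Math. J. \textbf{19} (2019), 397--463; arXiv:1802.06449.

\bibitem[GS26]{gs}
S.~Ghaed Sharaf,
\emph{Topology of the orbit space of a maximal torus action on $\GC$},
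preprint (2026), arXiv:2607.19025.

\bibitem[Goo06]{goodwillie}
T.~Goodwillie, \emph{Re: two postings}, message to the algebraic topology
discussion list, 3 March 2006, \url{https://www.lehigh.edu/~dmd1/tg33}.

\bibitem[Hat02]{hatcher}
A.~Hatcher, \emph{Algebraic Topology}, Cambridge University Press, 2002.

\bibitem[HK97]{hk}
J.-C. Hausmann and A.~Knutson, \emph{Polygon spaces and Grassmannians},
Enseign. Math. (2) \textbf{43} (1997), 173--198; arXiv:dg-ga/9602012.

\bibitem[IT24]{it}
V.~Ivanovi\'c and S.~Terzi\'c,
\emph{$\ZZ_2$-homology of the orbit spaces $G_{n,2}/T^n$},
preprint (2024), arXiv:2406.11625.

\bibitem[KBCL99]{kbcl}
D.~G. Kendall, D.~Barden, T.~K. Carne and H.~Le,
\emph{Shape and Shape Theory}, Wiley, 1999.

\bibitem[Sch13]{schuetz}
D.~Sch\"utz,
\emph{Homology of moduli spaces of linkages in high-dimensional Euclidean
space}, Algebr. Geom. Topol. \textbf{13} (2013), 1183--1224.

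\bibitem[S\"u\ss19]{suss}
H.~S\"u\ss,
\emph{Toric topology of the Grassmannian of planes in $\CC^5$ and the del Pezzo
surface of degree $5$}, arXiv:1904.13301 (2019).

\end{thebibliography}
\end{document}
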